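\documentclass[letterpaper,10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[inner=30mm, outer=30mm, textheight=225mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\F}{\mathbb{F}_2}

\title{The scarcity of spines among contractible fake surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fagan, Qiu and Wang conjecture that the proportion $p_t$ of contractible cellular fake surfaces with $t$ vertices that embed in a 3-manifold tends to zero. We prove this on average: the geometric mean of $p_1,\dots,p_n$ is at most $\exp(-n^{1/2-o(1)})$. In particular, zero is the only possible limit. For each $A$, we show that $p_t<t^{-A}$ on a set of lower density at least $1/2$. We also show that $p_t$ decays exponentially along all $t$ if the number of triangulated 3-spheres is exponentially bounded. Thus a failure of the conjecture would answer Gromov's question on counting spheres in the negative. We do not prove convergence along all $t$ unconditionally.
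\end{abstract}

\section{Introduction}

A \textbf{fake surface} is a compact 2-dimensional polyhedron with the singularities of a soap film: three sheets meet along each edge, and four edges meet at each vertex. It is \textbf{cellular} if its vertices, edges and regions form a cell decomposition\footnote{These are also called special, or standard, polyhedra. All of our fake surfaces are connected.}. The contractible cellular fake surfaces fall into two classes. Those that embed in a 3-manifold are the \textbf{spines}. By the Poincar\'e conjecture, they are exactly the duals of the one-vertex triangulations of $S^3$. The others are much less well understood. For example, Zeeman's conjecture for spines is equivalent to the Poincar\'e conjecture \cite{GR}, and so is true, while for the other class it is equivalent to the stable Andrews--Curtis conjecture \cite[Section 1.3]{matveev}.\\

It is natural to ask which class is typical. Let $a_t$ be the number of contractible cellular fake surfaces with $t$ vertices, up to homeomorphism. Let $s_t$ be the number of these that are spines, and put $p_t=s_t/a_t$. The census of Fagan, Qiu and Wang \cite{FQW} gives the following values.
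\[
\begin{array}{c|cccc}
t&1&2&3&4\\ \hline
a_t&2&17&238&4618\\
s_t&1&3&20&128
\end{array}
\]

\begin{conj}[{Fagan--Qiu--Wang \cite[Conjecture 2.5]{FQW}}]\label{conj}
$p_t\to0$ as $t\to\infty$.
\end{conj}

The difficulty is that the order of growth of neither sequence is known. It is a long-standing question, raised in \cite{ADJ} and by Gromov \cite{gromov}, whether the number of simplicial 3-spheres with $t$ tetrahedra is exponentially bounded. Durhuus and Pavelka \cite{DP} recently showed that this holds if and only if $s_t$ is exponentially bounded. They also discuss Conjecture \ref{conj}, for which the evidence so far has been the census.\\

In this paper we compare the two sequences without determining the growth of either. The \textbf{lower density} of a set $X$ of positive integers is $\liminf_n|X\cap[1,n]|/n$.

\begin{thm}\label{main}
For each $0<\varepsilon<1/2$, the set of $t$ for which $p_t\le\exp(-t^\varepsilon)$ has lower density at least $(1-2\varepsilon)/(2-2\varepsilon)$.
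\end{thm}

We prove this in Section \ref{sec:density}. It has the following consequences.

\begin{cor}\label{mean}
We have
\[
(p_1p_2\cdots p_n)^{1/n}\le\exp\left(-n^{1/2-o(1)}\right).
\]
For each $A>0$, the set of $t$ with $p_t<t^{-A}$ has lower density at least $1/2$. In particular $\liminf p_t=0$, and Conjecture \ref{conj} holds if $p_t$ converges at all.
\end{cor}

\begin{proof}
Fix $\varepsilon$, and let $d>0$ be the bound in Theorem \ref{main}. For large $n$, at least $dn/3$ values of $t$ in $[dn/3,n]$ satisfy $\log p_t\le-(dn/3)^\varepsilon$. Since $p_t\le 1$ for all $t$, the mean of $\log p_1,\dots,\log p_n$ is at most $-(d/3)^{1+\varepsilon}n^\varepsilon$. Taking $\varepsilon$ near $1/2$ gives the first claim. Taking $\varepsilon$ near $0$ in Theorem \ref{main} gives the second.
\end{proof}

Our second result concerns all values of $t$. It is proved in Section \ref{sec:spheres}.

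\begin{thm}\label{dichotomy}
Let $\sigma_t=\max_{m\le t}s_m$. Then the limit $\mu=\lim\sigma_t^{1/t}$ exists in $[1,\infty]$. If $\mu<\infty$, then
\[
p_t\le\exp\left(-\frac{t}{e\mu}+o(t)\right).
\]
\end{thm}

Together with the equivalence in \cite{DP}, this shows that a positive answer to Gromov's question implies Conjecture \ref{conj}, with an exponential rate. Whatever the answer, every family of spines of at most exponential size makes up an exponentially small proportion of the contractible cellular fake surfaces (Corollary \ref{families}).\\

These results fall short of the full conjecture. They leave open the case in which $s_t$ grows superexponentially and also makes large sudden jumps. See Remark \ref{gap}.\\

The local move that we use is a form of Matveev's $U$-turn \cite[Section 1.3]{matveev}. The idea of counting insertions of a forbidden configuration comes from the pattern theorems of Kesten \cite{kesten} and of Bender, Gao and Richmond \cite{BGR}, which concern classes of exponential growth. Our upper bound adapts the encoding of a triangulation by a spanning tree and local gluings, due to Durhuus and J\'onsson \cite{DJ} (see also \cite{BZ}). Bounds of a similar form for coloured triangulations are due to Rivasseau \cite{rivasseau} and to Chapuy and Perarnau \cite{CP}.

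\section{Motivation}

One extra vertex, placed on any edge of a spine, is enough to destroy embeddability without changing the homotopy type. The new vertex can be recognised afterwards. So each spine with $t-k$ vertices produces roughly $\binom tk$ or more contractible fake surfaces with $t$ vertices, and different spines produce different fake surfaces. If $p_t$ is not small, then the number of spines must have kept pace with this construction. That is, it must have grown by a factor of about $t/k$ at each of the last $k$ steps.\\

If this happened for every $t$, then $s_t$ would be about $t^t$. This is not yet a contradiction, since there are about $t^t$ four-valent graphs with $t$ vertices. However, the regions of a contractible fake surface give a sparse basis for the cycle space of its singular graph. We use this basis to show that half of the edges outside a spanning tree can be described in a bounded number of symbols each, on average. This reduces the count to about $t^{t/2}$, and so rapid growth can occur only about half of the time.

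\section{Fake surfaces}

\begin{defn}
A \textbf{butterfly} is the cone on the complete graph with vertices $0,1,2,3$. The cones on the vertices are its \textbf{legs}, and the cones on the edges are its \textbf{wings}. Three wings meet along leg $i$. We call these the \textbf{sheets} at that leg, and write $(i,j)$ for the sheet at leg $i$ given by the wing between legs $i$ and $j$.

A \textbf{gluing} of $t$ butterflies is a pairing of their $4t$ legs, together with a bijection between the sheets at each two paired legs. We require the resulting four-valent graph, the \textbf{singular graph}, to be connected.
\end{defn}

The wings of a gluing join up to form annuli, each with one free boundary circle. Capping these circles with discs gives a cellular fake surface with $t$ vertices and $2t$ edges. Every cellular fake surface arises in this way. Two of them are homeomorphic if and only if their gluings are isomorphic \cite[Section 1.1]{matveev}. From now on we work with gluings.

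\begin{lemma}\label{aut}
A gluing of $t$ butterflies has at most $24t$ automorphisms.
\end{lemma}

\begin{proof}
The sheets at a leg correspond to the other three legs of its butterfly. So the restriction of an automorphism to one butterfly determines its restriction to the neighbouring butterflies, and hence to all of them. There are $24t$ possibilities for the first restriction.
\end{proof}

\section{Twisted monogons}

\begin{defn}
A vertex is \textbf{twisted} if its legs can be numbered so that legs $2$ and $3$ are paired with each other, by the bijection
\[
(2,3)\leftrightarrow(3,2),\qquad(2,0)\leftrightarrow(3,1),\qquad(2,1)\leftrightarrow(3,0).
\]
The resulting loop in the singular graph bounds a region, which contains the wing between legs $2$ and $3$. The closure of this region is an embedded disc, which we call a \textbf{twisted monogon}.
\end{defn}

\begin{lemma}\label{notwist}
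A spine has no twisted vertices.
\end{lemma}

\begin{proof}
Let $D$ be a twisted monogon, with boundary $\gamma$. At the twisted vertex, the four wings that join one of the legs $0,1$ to one of the legs $2,3$ form a disc. The curve $\gamma$ cuts this disc into a half containing leg $0$ and a half containing leg $1$. The bijection along the loop exchanges the two halves. So the sheets along $\gamma$ other than $D$ form a M\"obius band $B$ with core $\gamma$.

Suppose that the fake surface is embedded (piecewise linearly) in a 3-manifold. Since $\gamma$ bounds $D$, it preserves orientation in the 3-manifold, and so $B$ is one-sided. But a collar of $\gamma$ in $D$ meets $B$ only in $\gamma$, and so it chooses a side of $B$ consistently along $\gamma$. This is a contradiction.
\end{proof}

There are three ways to pass from leg $0$ to leg $1$ of a twisted vertex along the boundary of a region:
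\begin{gather*}
(0,1)\to(1,0),\\
(0,2)\to(2,0)\to(3,1)\to(1,3),\\
(0,3)\to(3,0)\to(2,1)\to(1,2).
\end{gather*}
These give a bijection from the sheets at leg $0$ to the sheets at leg $1$. We call the first passage \textbf{direct}. Each of the other two runs once around the loop.

\begin{defn}
Let $e$ be an edge of a cellular fake surface, and choose one of the three sheets along $e$. To \textbf{insert a twisted vertex}, we cut $e$ and attach the two ends to legs $0$ and $1$ of a new twisted vertex. We match the sheets so that the three passages above reconnect the three cut sheets, with the chosen sheet using the direct passage.
\end{defn}

The renumberings $(2\,3)$ and $(0\,1)(2\,3)$ are symmetries of a twisted vertex, so the result depends only on the edge and the chosen sheet.

\begin{lemma}\label{homotopy}
Inserting a twisted vertex does not change the homotopy type.
\end{lemma}

\begin{proof}
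The new twisted monogon is a contractible subcomplex, so we may crush it to a point. The resulting 1-skeleton is the original singular graph with $e$ subdivided. The remaining regions are attached along the original closed paths, apart from pauses at the subdivision point.
\end{proof}

\begin{lemma}\label{insertions}
For all $1\le m\le t$,
\[
a_t\ \ge\ \frac{s_m}{24m}\,3^{t-m}\binom{t+m-1}{t-m}.
\]
\end{lemma}

\begin{proof}
Let $P$ be a spine with $m$ vertices, and put $j=t-m$. A \textbf{decoration} of $P$ assigns to each edge a sequence of its sheets, ordered along the edge, so that the total length of the sequences is $j$. Since there are $2m$ edges, there are $3^j\binom{2m+j-1}{j}$ decorations. Given a decoration, we insert one twisted vertex for each term, in the given order along each edge. By Lemma \ref{homotopy}, the result $Q$ is a contractible cellular fake surface with $t$ vertices.

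A loop of $Q$ at an original vertex is a loop of $P$ that received no insertions. So by Lemma \ref{notwist}, the twisted vertices of $Q$ are exactly the inserted ones. Deleting them and reconnecting the sheets recovers $P$, and their direct passages recover the decoration. Thus different spines give different fake surfaces. Two decorations of $P$ give the same fake surface only if they differ by an automorphism of $P$. Now apply Lemma \ref{aut}.
\end{proof}

Recall that $\sigma_t=\max_{m\le t}s_m$. This sequence is non-decreasing, and $\sigma_t\ge s_1=1$.

\begin{lemma}\label{key}
For all $1\le k<t$,
\[
a_t\ge\frac{\sigma_{t-k}}{24t}\left(\frac tk\right)^k,
\qquad\text{and hence}\qquad
p_t\le24t\left(\frac kt\right)^k\frac{\sigma_t}{\sigma_{t-k}}.
\]
\end{lemma}

\begin{proof}
Choose $m\le t-k$ with $s_m=\sigma_{t-k}$, and put $j=t-m\ge k$. By Lemma \ref{insertions}, it is enough to show that $3^j\binom{2m+j-1}{j}\ge(t/k)^k$. If $2m\ge t$, then
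\[
\binom{2m+j-1}{j}\ge\binom{2m+k-1}{k}\ge\binom tk\ge\left(\frac tk\right)^k.
\]
If $2m<t$, then $3^j\ge3^{t/2}\ge e^{t/e}$, which is the maximum of $(t/x)^x$ over $x>0$.
\end{proof}

\section{An upper bound}

\begin{defn}
The \textbf{weight} of a column of a matrix $A$ over $\F$ is the number of its non-zero entries. A \textbf{staircase} of length $q$ in $A$ consists of rows $R_1,\dots,R_q$ and columns $e_1,\dots,e_q$ such that $A(R_i,e_i)=1$ for all $i$, and $A(R_j,e_i)=0$ whenever $i<j$.
\end{defn}

The rows of a staircase are necessarily distinct, as are its columns.

\begin{lemma}\label{staircase}
Suppose that $A$ has $r$ rows, that they are linearly independent, and that every column has weight at most three. Then $A$ has a staircase of length at least $r/2$. If some column has weight one or two, then it has a staircase of length at least $(r+1)/2$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $e$ be a non-zero column of least weight, say $w$. Delete the $w$ rows in which $e$ is non-zero, to get a matrix $A'$ that again satisfies the hypotheses. Any staircase in $A'$ extends to a staircase in $A$ that is longer by one: put $e$ and one of the deleted rows at the start.

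If $w=1$, this gives length at least $1+(r-1)/2=(r+1)/2$.

If $w\ge2$, then two of the deleted rows differ in some column $f$, since they are independent. The column $f$ has weight between $w$ and $3$ in $A$, and between $1$ and $w-1$ of its non-zero entries are deleted. So it has weight one or two in $A'$. By induction, we get length at least $1+(r-w+1)/2$. This is $(r+1)/2$ when $w=2$, and $r/2$ when $w=3$.
\end{proof}

\begin{thm}\label{upper}
There is a constant $C$ such that $a_t\le C^t\,t^{t/2}$ for all $t$.
\end{thm}

\begin{proof}
There are at most $6^{2t}$ gluings with a given singular graph, so it is enough to count singular graphs.

Let $P$ be a contractible cellular fake surface with $t$ vertices and singular graph $G$. Since $\chi(P)=1$, it has $t+1$ regions. Let $A$ be the matrix of the cellular boundary map over $\F$, with rows indexed by regions and columns by edges. The rows are independent because $H_2(P;\F)=0$. The columns have weight at most three because each edge has three sheets. Lemma \ref{staircase} gives a staircase $(R_i,e_i)$ of length $q\ge(t+1)/2$.

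The row $R_i$ is a mod 2 cycle containing $e_i$. So its support contains a circuit $C_i$ through $e_i$. This circuit avoids $e_1,\dots,e_{i-1}$. Since $A$ has at most $6t$ non-zero entries, the circuits have total length at most $6t$. Now delete $e_1,e_2,\dots,e_q$ from $G$, in that order. Each $e_i$ still lies on $C_i$ when it is deleted, so the remaining graph $G_0$ is connected. Choose a spanning tree of $G_0$. The number of edges of $G_0$ outside this tree is
\[
g=(2t-q)-(t-1)\le(t+1)/2.
\]

Choose a root, and number the legs at each vertex. We record the following data.
\begin{enumerate}
\item The tree. For each leg, in the order of a depth-first search, we record either that it is not in the tree, or the number of the leg to which it is joined. There are at most $5^{4t}$ possibilities. This also orders the $2t+2$ legs outside the tree.
\item For each leg outside the tree, whether it belongs to $G_0$, is the start of some $e_i$, or is the end of some $e_i$. Here we orient the $e_i$ arbitrarily. There are at most $3^{2t+2}$ possibilities.
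\item The pairing of the $2g$ legs of $G_0$ outside the tree. There are at most $(t+1)^{(t+1)/2}$ possibilities.
\item For each leg that is the start of some $e_i$, a \textbf{route}. This lists the numbers of the legs by which we leave successive vertices as we walk along $C_i\setminus e_i$, followed by the number of the leg at the end of $e_i$. We write the routes in the order given by (1), with a separator after each. This uses at most $6t+q\le8t$ symbols from an alphabet of size five. After padding with blanks, there are at most $6^{8t}$ possibilities.
\end{enumerate}

These data determine $G$. The first three items give $G_0$. We then repeatedly look for an unused route that can be followed along edges that are already known, and restore the corresponding edge $e_i$. Any edge restored in this way is correct. The process does not stop early: if $i$ is the largest index for which $e_i$ is missing, then all the other edges of $C_i$ are known. In particular, we do not need to record the order of the $e_i$.

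The product of the four bounds is at most $t^{t/2}$ times an exponential in $t$.
\end{proof}

\section{The proportion of spines}\label{sec:density}

\begin{proof}[Proof of Theorem \ref{main}]
Put $u_t=\log\sigma_t$. This is non-negative and non-decreasing. By Theorem \ref{upper},
\begin{equation}\label{budget}
u_n\le\left(\tfrac12+o(1)\right)n\log n.
\end{equation}
Call $t$ \textbf{exceptional} if $p_t>\exp(-t^\varepsilon)$, and let $k(t)=\lceil t^\varepsilon\rceil$. If $t$ is large and exceptional, then Lemma \ref{key} gives
\begin{equation}\label{jump}
u_t-u_{t-k(t)}\ \ge\ k(t)\log\frac{t}{k(t)}-t^\varepsilon-\log(24t)\ =\ (1-\varepsilon+o(1))\,k(t)\log t.
\end{equation}

Let $E$ be the set of exceptional integers in $[n/\log n,\,n]$. On this interval we have $\log t=(1+o(1))\log n$, uniformly in $t$. Let $t_1$ be the largest element of $E$. Let $t_{i+1}$ be the largest element of $E$ that is at most $t_i-k(t_i)$, for as long as there is one. The intervals $(t_i-k(t_i),t_i]$ are disjoint and cover $E$. Summing (\ref{jump}) over them, we get
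\[
(1-\varepsilon+o(1))\,|E|\log n\ \le\ \sum_i\left(u_{t_i}-u_{t_i-k(t_i)}\right)\ \le\ u_n.
\]
By (\ref{budget}), the number of exceptional integers up to $n$ is therefore at most
\[
\frac{n}{\log n}+|E|\le\left(\frac{1}{2-2\varepsilon}+o(1)\right)n.
\]
The remaining integers have lower density at least $(1-2\varepsilon)/(2-2\varepsilon)$.
\end{proof}

\begin{rmk}\label{gap}
Suppose that Conjecture \ref{conj} fails, so that $p_t\ge\delta>0$ for infinitely many $t$. By Lemma \ref{key}, each such $t$ satisfies
\[
\frac{\sigma_t}{\sigma_{t-k}}\ge\frac{\delta}{24t}\left(\frac tk\right)^k\qquad\text{for every }1\le k<t.
\]
The proof above limits how often such jumps occur, but it does not rule them out. They cannot occur if $\sigma_t/\sigma_{t-1}=O(t^{1-\eta})$ for some $\eta>0$, as we see by fixing $k>1/\eta$. So this regularity condition also implies the conjecture.
\end{rmk}

\section{Application: counting triangulated spheres}\label{sec:spheres}

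In this section a triangulation is a collection of tetrahedra with their faces glued in pairs, and it need not be simplicial. We use three known facts.
\begin{enumerate}
\item[(a)] The number $s_t$ is the number of one-vertex triangulations of $S^3$ with $t$ tetrahedra, up to isomorphism. This is the duality between special spines and triangulations \cite[Section 1.1]{matveev}, together with the Poincar\'e conjecture. See also \cite[Section 3.2]{DP}.
\item[(b)] Suppose that a triangle in a triangulation of a closed 3-manifold has two distinct vertices. Then we can cut along the triangle and insert one tetrahedron, so as to get a triangulation of the same manifold with one vertex fewer. This is Matveev's arch construction. See \cite[Section 3.1]{DP}.
\item[(c)] Suppose that $x_{m+n}\ge x_m+x_n-\varphi(m+n)$ for all $m,n\ge1$, where $\varphi$ is non-negative and non-decreasing and $\sum\varphi(n)/n^2<\infty$. Then $x_n/n$ converges in $(-\infty,\infty]$. See \cite{hammersley}.
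\end{enumerate}

\begin{lemma}\label{sum}
There is a constant $K\ge1$ such that for all $m,n\ge1$,
\[
\sigma_{m+n+27}\ge\frac{\sigma_m\sigma_n}{K(m+n+27)^{29}}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal T$ and $\mathcal T'$ be one-vertex triangulations of $S^3$, with $m$ and $n$ tetrahedra. In each, choose a tetrahedron and perform four nested 1-4 moves in it, so as to produce a small tetrahedron whose four vertices are all new. This small tetrahedron is embedded. Remove the interiors of the two small tetrahedra and identify their boundaries. This gives a triangulation of $S^3\#S^3=S^3$ with $m+n+22$ tetrahedra and six vertices. Five applications of (b) then give a one-vertex triangulation $\mathcal T''$ with $N=m+n+27$ tetrahedra.

All but $29$ of these tetrahedra come from $\mathcal T\sqcup\mathcal T'$, and every face gluing of $\mathcal T''$ between two of the old tetrahedra is an original gluing. So we can recover $\mathcal T\sqcup\mathcal T'$ by deleting $29$ tetrahedra, adding two, and gluing up the free faces. There are at most $N^{29}$ choices for the deletion, and there are at most $124$ free faces. Hence each $\mathcal T''$ arises from at most $KN^{29}$ ordered pairs, for an absolute constant $K$. This shows that $s_N\ge s_ms_n/(KN^{29})$. Applying this to the indices at which the maxima $\sigma_m$ and $\sigma_n$ are attained gives the result.
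\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Put $x_n=\log\sigma_{n-27}$ for $n\ge28$, and $x_n=0$ otherwise. Then (c) applies with $\varphi(n)=\log K+29\log n$. Indeed, the inequality follows from Lemma \ref{sum} when $m,n\ge28$, and from monotonicity otherwise. So the limit $\mu$ exists, and $\mu\geq 1$.

Suppose that $\mu<\infty$, and let $k=\lfloor t/(e\mu)\rfloor$. Then $\sigma_t/\sigma_{t-k}=\mu^ke^{o(t)}$ and $(k/t)^k\le(e\mu)^{-k}$. By Lemma \ref{key}, we have $p_t\le e^{-k+o(t)}$, as required.
\end{proof}

\begin{cor}\label{families}
Suppose that a family of spines has $f_t$ members with $t$ vertices, where $f_t\le B^t$ for some constant $B$. Then there is $c>0$ such that $f_t/a_t\le e^{-ct}$ for all large $t$.
\end{cor}

\begin{proof}
If $\mu<\infty$, this follows from Theorem \ref{dichotomy}, since $f_t\le s_t$. If $\mu=\infty$, then Lemma \ref{key} with $k=1$ gives $a_t\ge\sigma_{t-1}/24$, and so $a_t^{1/t}\to\infty$.
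\end{proof}

\section{Further questions}

\begin{enumerate}
\item Is $\sigma_t/\sigma_{t-1}=O(t^{1-\eta})$ for some $\eta>0$? By Remark \ref{gap}, this would complete the proof of Conjecture \ref{conj}.
\item Is $a_t$ exponentially bounded? Does an exponential bound for $s_t$ imply one for $a_t$?
\item Every fake surface that we construct reduces to a spine when its twisted vertices are removed. Do such fake surfaces also have vanishing proportion among the contractible ones?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ADJ} J. Ambj{\o}rn, B. Durhuus and T. J\'onsson, \emph{Three-dimensional simplicial quantum gravity and generalized matrix models}, Modern Phys. Lett. A \textbf{6} (1991).

\bibitem{BGR} E. A. Bender, Z.-C. Gao and L. B. Richmond, \emph{Submaps of maps I: General 0--1 laws}, J. Combin. Theory Ser. B \textbf{55} (1992).

\bibitem{BZ} B. Benedetti and G. M. Ziegler, \emph{On locally constructible spheres and balls}, Acta Math. \textbf{206} (2011).

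\bibitem{CP} G. Chapuy and G. Perarnau, \emph{On the number of coloured triangulations of $d$-manifolds}, Discrete Comput. Geom. \textbf{65} (2021).

\bibitem{DJ} B. Durhuus and T. J\'onsson, \emph{Remarks on the entropy of 3-manifolds}, Nuclear Phys. B \textbf{445} (1995).

\bibitem{DP} B. Durhuus and M. Pavelka, \emph{Counting triangulated 3-spheres, nuclei, and polyhedra}, arXiv:2611.16518.

\bibitem{FQW} L. Fagan, Y. Qiu and Z. Wang, \emph{Classification of cellular fake surfaces} (2026). The census figures and the conjecture are as quoted in \cite[Section 3.2]{DP}.

\bibitem{GR} D. Gillman and D. Rolfsen, \emph{The Zeeman conjecture for standard spines is equivalent to the Poincar\'e conjecture}, Topology \textbf{22} (1983).

\bibitem{gromov} M. Gromov, \emph{Spaces and questions}, Geom. Funct. Anal., Special Volume, Part I (2000).

\bibitem{hammersley} J. M. Hammersley, \emph{Generalization of the fundamental theorem on subadditive functions}, Proc. Cambridge Philos. Soc. \textbf{58} (1962).

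\bibitem{kesten} H. Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys. \textbf{4} (1963).

\bibitem{matveev} S. Matveev, \emph{Algorithmic topology and classification of 3-manifolds}, second edition, Springer, 2007.

\bibitem{rivasseau} V. Rivasseau, \emph{Spheres are rare}, Europhys. Lett. \textbf{102} (2013).

\end{thebibliography}

\end{document}
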